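# Optimal Node Splitting Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Node splitting, which goes back to Cocke and Miller (1969), makes a control flow graph reducible by duplicating code. Janssen and Corporaal (1997) minimized the duplication by searching over splitting sequences, and Carter, Ferrante, and Thomborson (2003) proved that it may have to be exponential. The complexity of computing the minimum has remained undetermined.

We prove that it is PSPACE-complete to decide whether node splitting can turn a control flow graph into a reducible one with at most $K$ nodes, for $K$ given in binary. This holds even if every node has at most two successors. For such graphs with $n$ nodes it is also NP-hard to approximate the minimum within a factor $2^{n^{1/4}}$. Our main tool is an exact recursion over loop headers, in which two copies of the same loop may need different headers.

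## 1 Introduction

A control flow graph is *reducible* if each of its loops is entered through a single node, its header. The notion stems from interval analysis [1]. Hecht and Ullman [8] gave several characterizations, and Tarjan [14] an almost linear recognition algorithm. Many compiler optimizations assume reducibility. It is also the condition under which a graph can be written, without duplication, in terms of conditionals, loops, and multi-level exits [11]. This matters when compiling to a language without jumps, such as WebAssembly [12].

The classical remedy for irreducibility is *node splitting* [3]. Nodes are copied, every copy keeps all outgoing branches, and incoming edges are distributed over the copies. The size of the result depends strongly on which nodes are copied. Janssen and Corporaal [9] studied optimal splitting sequences. As their computation was too expensive, they proposed a heuristic. Unger and Mueller [15] gave a method that selects a header for each irreducible loop and copies other parts of that loop. Carter, Ferrante, and Thomborson [2] proved that every reducible graph equivalent to the complete graph on $n$ nodes has at least $2^{n-1}$ nodes.

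These works leave open how hard it is to find the size of a smallest reducible version of a given graph. To our knowledge no classification has been published. One might expect NP-completeness. Indeed, Eggan's cycle rank [4] is also defined by repeatedly removing a node from a strongly connected component, and it is NP-complete [6]. So are many problems about a different splitting operation, which distributes all edges of a vertex over its copies [5].

In this paper we show that optimal node splitting is PSPACE-complete, and that it is NP-hard even to obtain an exponentially weak approximation.

The difference from cycle rank lies in the entries. Choosing a header for a loop creates two copies of the rest of the loop. One lies behind the header, and the other is peeled off in front of it. The two copies are entered at different nodes, and therefore their best headers can differ. An optimal solution is thus a strategy that reacts to the copy in which it finds itself.

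Our proof runs as follows (see Sect. 4 for an overview). We first show that choosing headers recursively yields the exact optimum. Then we build, from a quantified Boolean formula, a graph with weighted nodes in which the header choices assign truth values. Existential variables correspond to free choices, and universal variables to choices that are dictated by the entries. Finally we remove the weights and reduce the out-degree to two.

The construction behind the upper bound in our recursion is essentially the splitting step of [15]. The matching lower bound extends the argument for complete graphs in [2] to arbitrary graphs and sets of entries.

## 2 Preliminaries

In this section we define reducibility, unfoldings, and the optimization problem.

Graphs are finite and directed. They have no parallel edges and no self-loops, which are irrelevant for our problem. We identify a set of nodes with the subgraph that it induces. Strongly connected sets are nonempty, and *component* means strongly connected component. A component is *terminal* if no edge leaves it. By $N(v)$ we denote the set of successors of $v$.

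Nodes may carry positive integer *weights* $w(v)$, and $w(X)$ is the total weight of a set $X$. In an unweighted graph all weights are 1.

**Definition 2.1.** A *flow graph* $(H,R)$ is a graph $H$ with a set $R$ of *entries* from which all nodes are reachable. It is a *control flow graph* if it has a single entry, called its *root*.

A node $d$ *dominates* a set $C$ if every path from $R$ to a node of $C$ contains $d$. The flow graph is *reducible* if every strongly connected set $C$ contains a node that dominates $C$. We call this node the *header* of $C$.

For control flow graphs this is equivalent to the usual definitions of reducibility [7, 8].

**Definition 2.2.** Let $G$ be a graph with node set $V$, and let $E\subseteq X\subseteq V$. An *unfolding* of $(X,E)$ is a flow graph $(H,R)$ together with a map $\varphi$ from its nodes to $X$ such that:

- (U1) $\varphi$ maps $R$ bijectively to $E$;
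- (U2) for every node $x$, $\varphi$ maps $N(x)$ bijectively to $N(\varphi(x))\cap X$.

We call $x$ a *copy* of $\varphi(x)$, and give it the weight of $\varphi(x)$. The *cost* $c(X,E)$ is the least total weight of a reducible unfolding of $(X,E)$. For a control flow graph $G$ with root $r$ we put $\mathrm{split}(G):=c(V,\{r\})$.

Thus $\varphi$ is a functional bisimulation, and an unfolding executes the same blocks and takes the same branches as the original. Every sequence of node splittings produces an unfolding.

A node has a copy in an unfolding precisely if it is reachable from $E$ within $X$. Hence $c(X,\varnothing)=0$, and $c(X,E)$ is at least the total weight of the reachable nodes.

**Definition 2.3.** The problem NODE SPLITTING asks, for an unweighted control flow graph $G$ and a number $K$ in binary, whether $\mathrm{split}(G)\le K$.

**Example 2.4.** The graph with root $r$ and edges $r\to a$, $r\to b$, $a\to b$, $b\to a$ is irreducible, because neither $a$ nor $b$ dominates $\{a,b\}$. Replacing $r\to b$ by $r\to b'\to a$, for a new copy $b'$ of $b$, gives a reducible unfolding. So $\mathrm{split}(G)=4$.

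**Lemma 2.5.** *Let $(H,R)$ be a reducible flow graph.*

1. *The header $h$ of a strongly connected set $C$ is reached from $R$ by a path that meets $C$ only in $h$.*
2. *Let $R_0\subseteq Y$ be sets of nodes such that every $x\in R_0$ is reached from $R$ by a path that meets $Y$ only in $x$. Let $H_0$ consist of the nodes reachable from $R_0$ within $Y$. Then $(H_0,R_0)$ is reducible.*

*Proof.* For (1), stop a path from $R$ to $C$ at its first node in $C$. The resulting path contains $h$, so it ends in $h$.

For (2), let $C\subseteq H_0$ be strongly connected, with header $d$ in $(H,R)$. Take a path in $H_0$ from some $x\in R_0$ to $C$, and prefix it with the path to $x$ from the assumption. The combined path contains $d$. As $d\in Y$, it occurs on the part in $H_0$. ∎

## 3 Loop headers and their elimination

We now describe the cost by two recursion rules. The first rule eliminates a header. For $v\in X$ define

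$$c_v(X,E)\;:=\;w(v)\;+\;c\bigl(X-v,\;N(v)\cap X\bigr)\;+\;c\bigl(X-v,\;E-v\bigr).$$

We call $(X-v,\,N(v)\cap X)$ the *inner instance*, and $(X-v,\,E-v)$ the *peeled instance*.

**Proposition 3.1 (header rule).** *For all $v\in X$ we have $c(X,E)\le c_v(X,E)$. If $X$ is strongly connected and $E\ne\varnothing$, then*

$$c(X,E)=\min_{v\in X}c_v(X,E).$$

*Proof.* Take optimal reducible unfoldings $I$ and $P$ of the inner and the peeled instance, and a new copy $h$ of $v$. Add edges from $h$ to the entries of $I$. Add an edge to $h$ from every copy in $I$ or $P$ of a predecessor of $v$. As entries take those of $P$, and also $h$ if $v\in E$.

If $h$ is unreachable, then $P$ alone is a reducible unfolding of $(X,E)$. Otherwise we have constructed an unfolding of weight $c_v(X,E)$. To see that it is reducible, let $C$ be strongly connected. No edge leads from $I\cup\{h\}$ to $P$, so there are three cases.

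- If $C\subseteq P$, then all paths from the entries to $C$ stay in $P$. So the header of $C$ in $P$ dominates $C$.
- If $h\in C$, then $C\subseteq I\cup\{h\}$, and $h$ dominates $C$.
- If $C\subseteq I$, then every path from the entries to $C$ continues, after its last visit to $h$, as a path in $I$ from an entry of $I$. So the header of $C$ in $I$ dominates $C$.

This proves the inequality. By induction on $|X|$ it also shows that all costs are finite.

For the equality, let $(H,R)$ be a reducible unfolding of $(X,E)$. It is nonempty, so it has a terminal component $T$. Let $h$ be the header of $T$, and $v:=\varphi(h)$.

Let $I$ consist of the nodes that are reachable from $N(h)$ without meeting a copy of $v$. Then $I\subseteq T-h$, and $I$ with entries $N(h)$ is an unfolding of the inner instance. It is reducible by Lem. 2.5, applied with $Y=I$.

Let $P$ consist of the nodes that are reachable from $R$ without meeting a copy of $v$. With the entries $R\cap P$ it is an unfolding of the peeled instance, and it is reducible by Lem. 2.5(2).

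Every path from $R$ to $T$ contains $h$, so $P$ is disjoint from $T$. Hence $\{h\}$, $I$, and $P$ are pairwise disjoint, and the weight of $H$ is at least $c_v(X,E)$. ∎

The second rule separates components.

**Proposition 3.2 (component rule).** *Let $X'$ be the set of nodes reachable from $E$ within $X$, and let $S_1,\dots,S_p$ be the components of $X'$. Let $E_i$ consist of the nodes of $S_i$ that belong to $E$ or have a predecessor in $X'\setminus S_i$. Then*

$$c(X,E)=\sum_{i=1}^p c(S_i,E_i).$$

*Proof.* Take optimal reducible unfoldings $H_i$ of the $(S_i,E_i)$. For every edge $u\to v$ between different components, connect all copies of $u$ to the entry that is a copy of $v$. With the entries that are copies of nodes in $E$, this is an unfolding of $(X,E)$. Every strongly connected set lies in a single $H_i$. A path can enter $H_i$ only once, and only at an entry of $H_i$. So the unfolding is reducible.

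Conversely, let $(H,R)$ be a reducible unfolding of $(X,E)$, and put $Y_i:=\varphi^{-1}(S_i)$. For each $v\in E_i$ choose a copy of $v$ that belongs to $R$ or has a predecessor outside $Y_i$. No path leaves $Y_i$ and returns to it. So this copy is reached by a path that meets $Y_i$ only in its last node. By Lem. 2.5(2), the chosen copies are the entries of a reducible unfolding of $(S_i,E_i)$ inside $Y_i$. As the sets $Y_i$ are disjoint, the claim follows. ∎

In particular, a reachable node that lies on no cycle contributes its weight exactly once.

**Corollary 3.3.** *For all $D\subseteq X$,*

$$c(X,E)\le 2^{|D|}\Bigl(w(D)+\max_{E'}\,c(X\setminus D,E')\Bigr).$$

*In particular, $c(X,E)\le 2^{|X|}\,w(X)$.*

*Proof.* Use induction on $|D|$ and the inequality in Prop. 3.1. ∎

**Example 3.4.** Let $a_m$ be the cost of the unweighted complete graph on $m$ nodes when all nodes are entries. The header rule gives $a_0=0$ and $a_m=1+2a_{m-1}$, so $a_m=2^m-1$.

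In the complete graph on $m+1$ nodes, every header has an inner instance of cost $a_m$. If there is a single entry, then choosing it as header makes the peeled instance cost 0. So the cost is $2^m$, in agreement with [2].

A directed cycle of length $d$ with a single entry is reducible, and has cost $d$.

**Corollary 3.5.** *For a control flow graph $G$ with $n$ nodes, $\mathrm{split}(G)$ can be computed in polynomial space. It can also be computed in time $3^n$ times a polynomial.*

*Proof.* Apply the two rules alternately. The recursion has depth $O(n)$, and by Cor. 3.3 all values have polynomially many bits. For the time bound, store the values for the $3^n$ pairs $E\subseteq X\subseteq V$. ∎

## 4 The hardness proof, anticipated

With the recursion at hand we can outline the reduction. It combines two results, which we prove in the next two sections.

**(F)** From a quantified Boolean formula $\Phi$ one can compute in polynomial time a weighted control flow graph $G_\Phi$ and a number $K$ such that $\Phi$ is true if and only if $\mathrm{split}(G_\Phi)\le K$. All weights are powers of two.

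**(W)** From a control flow graph $G$ whose weights are powers of two, written in binary, one can compute in polynomial time a number $d$ and an unweighted control flow graph $G''$ of out-degree at most two with $\mathrm{split}(G'')=d\cdot\mathrm{split}(G)$.

Apply **(F**, Prop. 6.5**)** to $\Phi$, and then **(W**, Cor. 5.2**)** to $G_\Phi$. Then $\Phi$ is true if and only if $\mathrm{split}(G'')\le dK$.

In **(F)**, rapidly decreasing weights fix the order in which headers are chosen. For every variable, one of its two literals is eliminated as a header, and we regard that literal as true. For an existential variable the two choices have the same immediate cost. Before a universal variable, an auxiliary header is eliminated whose inner instance has some additional entries. These entries make one literal the cheaper header in the inner instance, whereas the other literal is cheaper in the peeled instance. Both instances are paid for, so both truth values are tested.

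## 5 Removal of weights and of large out-degrees

We begin with **(W)**. A weighted node will be replaced by a strongly connected graph whose cost equals that weight. The point to prove is that an unfolding gains nothing by placing headers inside such graphs, or by sharing parts of them.

**Proposition 5.1.** *Let $G$ be a weighted control flow graph with root $r$. For every node $v$, let $B_v$ be an unweighted strongly connected graph with $c(B_v,\{b\})=w(v)$ for all its nodes $b$, and fix a node $b_v$ of $B_v$.*

*Let $G'$ be the disjoint union of the graphs $B_v$, with root $b_r$, extended for every edge $u\to v$ of $G$ by one edge from some node $e_{uv}$ of $B_u$ to $b_v$. Then $\mathrm{split}(G')=\mathrm{split}(G)$.*

*Proof.* Let $H$ be a reducible unfolding of $G$. Replace each copy $x$ of a node $v$ by an optimal reducible unfolding $U_x$ of $(B_v,\{b_v\})$. For every edge $x\to y$ of $H$ that lies over $u\to v$, connect all copies of $e_{uv}$ in $U_x$ to the entry of $U_y$. The result is an unfolding of $G'$, and its number of nodes is the weight of $H$.

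We check reducibility. Each $U_x$ is entered only at its entry, so a strongly connected set within one $U_x$ keeps its header. Any other strongly connected set $C'$ projects to a strongly connected set of at least two nodes of $H$, say with header $x$. Then $C'$ contains the entry of $U_x$, and this node dominates $C'$. Hence $\mathrm{split}(G')\le\mathrm{split}(G)$.

Conversely, let $H'$ be a reducible unfolding of $G'$. Call an edge of $H'$ *internal* if it lies over an edge of some $B_v$. Call a terminal component of the graph of internal edges a *block*.

Every block $T$ lies over a single $B_v$, and it contains a copy of each node of $B_v$. With its header as entry it is an unfolding of $B_v$, which is reducible by Lem. 2.5. Therefore

$$|T|\ge w(v).\tag{5.1}$$

For every node outside the blocks, choose an internal successor that is closer, along internal edges, to a block. Following these choices leads from any node $x$ along its *forward path* to a block $\rho(x)$. For $x$ in a block, $\rho(x)$ is that block. The map $\rho$ is constant on forward paths.

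We define a graph $H$ whose nodes are blocks. Let $T$ lie over $B_u$, and let $u\to v$ be an edge of $G$. Choose a copy of $e_{uv}$ in $T$, let $x$ be its successor that is a copy of $b_v$, and add the edge $T\to\rho(x)$. As root take the image under $\rho$ of the root of $H'$, and discard unreachable blocks. Then $H$ is an unfolding of $G$. By (5.1) its weight is at most the number of nodes of $H'$.

It remains to show that $H$ is reducible. An edge $T\to T'$ of $H$ lifts to a path from any node of $T$ to any node of $T'$ that stays in $\rho^{-1}(T)\cup\rho^{-1}(T')$. It runs through $T$, takes the chosen edge, follows a forward path, and runs through $T'$.

Let $C$ be strongly connected in $H$. The blocks of $C$, together with the forward paths used for the edges within $C$, form a strongly connected set $C'$ of $H'$. Let $h$ be its header. Then $\rho(h)\in C$.

Any path $\pi$ in $H$ from the root to $C$ lifts to a walk in $H'$ from the root to $C'$, all of whose nodes are mapped by $\rho$ to nodes of $\pi$. This walk contains $h$, so $\pi$ contains $\rho(h)$. Thus $\rho(h)$ dominates $C$. ∎

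**Corollary 5.2.** *Let $G$ be a control flow graph with $n\ge2$ nodes whose weights are powers of two, at most $2^\lambda$. In time polynomial in $n+\lambda$ one can compute a number $d$ and an unweighted control flow graph $G''$ of out-degree at most two such that $\mathrm{split}(G'')=d\cdot\mathrm{split}(G)$. The graph $G''$ has at most $n(\lambda+1)(n+\lambda)$ nodes.*

*Proof.* We use Prop. 5.1 twice, with the graphs from Ex. 3.4.

First replace every node of weight $2^m$ by a complete graph on $m+1$ nodes. This yields an unweighted graph $G'$ with $\mathrm{split}(G')=\mathrm{split}(G)$. It has at most $n(\lambda+1)$ nodes, and out-degree at most $d:=n+\lambda$.

Now give every node of $G'$ weight $d$, which multiplies the optimum by $d$. Replace each node by a directed cycle of length $d$, and let its outgoing edges depart from distinct nodes of that cycle. ∎

## 6 Evaluation of formulas by header choices

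In this section we establish **(F)**. Let

$$\Phi=Q_1x_1\cdots Q_kx_k\;\psi,$$

where $\psi$ is a conjunction of $m\ge1$ clauses, each consisting of three literals over distinct variables. Deciding the truth of such formulas is PSPACE-complete [13].

We view assignments as sets of true literals. A *pattern* of a clause is one of the seven assignments to its three variables that satisfy it. Patterns of different clauses are regarded as distinct. A total assignment $\alpha$ contains one pattern of each clause that it satisfies, and no other patterns. We write $s(\alpha)$ for the number of clauses that it satisfies.

**Definition 6.1.** The graph $G_\Phi$ has the following nodes:

- the root $r$, and two *hubs*;
- the *literals* $x_i$ and $\bar x_i$, for $1\le i\le k$;
- the *coins* $t_1,\dots,t_{k+3}$;
- sets $Z_i$ and $\bar Z_i$ of *guards*, for $1\le i\le k$, where $|\bar Z_i|=2$, and $|Z_i|=2$ if $Q_i=\exists$, and $|Z_i|=3$ if $Q_i=\forall$;
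- the $7m$ patterns.

It has the following edges:

- (G1) from $r$ to both hubs, and in both directions between each hub and each literal or coin;
- (G2) $x_i\to z\to\bar x_i$ for $z\in Z_i$, and $\bar x_i\to z\to x_i$ for $z\in\bar Z_i$;
- (G3) $t_i\to z$ for $z\in Z_i$, provided that $Q_i=\forall$;
- (G4) for every pattern $p$, the edges $t_{k+3}\to p\to t_{k+1}$, and an edge from $p$ to each of its three literals.

There are $L:=2k+3$ *rounds*, numbered from 1. They belong, in this order, to

$$t_1,\;x_1,\;t_2,\;x_2,\;\dots,\;t_k,\;x_k,\;t_{k+1},\;t_{k+2},\;t_{k+3}.$$

The only *stake* of a coin round is its coin. The stakes of the round of $x_i$ are the guards in $Z_i\cup\bar Z_i$.

Let $n$ be the number of nodes, and $\Lambda:=2^{4n}$. The stakes of round $j$ have weight $W_j:=\Lambda^{L+2-j}$. Patterns have weight $\Lambda$, and all other nodes have weight 1.

The next definition describes the instances that arise during the recursion.

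**Definition 6.2.** A *position* of round $j$ is a pair $(S,E)$, together with an assignment $\alpha$ to the variables whose rounds precede $j$, such that:

- (P1) $S$ consists of all nodes except the root, the literals in $\alpha$, the stakes of earlier rounds, and, if the round of $t_{k+1}$ precedes $j$, the patterns contained in $\alpha$.
- (P2) $E$ consists of both hubs and some literals in $S$. If $j$ is the round of a universal variable $x_i$, then $E$ may in addition contain all of $Z_i$, and in that case the position is *marked*.

The *admissible* headers of a position are:

- the coin, in a coin round;
- both $x_i$ and $\bar x_i$, in the round of an existential variable $x_i$;
- in the round of a universal variable $x_i$, the literal $\bar x_i$ if the position is marked, and $x_i$ otherwise.

In every position $S$ is strongly connected. Indeed, the hubs, literals, and coins of $S$ are strongly connected by (G1). Every guard in $S$ has both its literals in $S$. Every pattern in $S$ has the predecessor $t_{k+3}$, and it has $t_{k+1}$ or one of its literals as a successor in $S$.

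**Lemma 6.3.** *In every position $(S,E)$, the minimum in the header rule is attained only at admissible headers.*

*Proof.* Let $W$ be the weight of the stakes of the current round, and $\sigma$ their number. For $v\in S$, let $\mu(v)$ be the number of these stakes that are reachable in the peeled instance. Since $S$ is strongly connected, all of $S-v$ is reachable in the inner instance. Therefore

$$c_v(S,E)\ge(\sigma+\mu(v))\,W\qquad\text{for all }v\in S.\tag{6.1}$$

Suppose that $v$ is admissible. Then no stake of the current round lies on a cycle of $S-v$. For a coin round this is clear. In the round of $x_i$, the coin $t_i$ is no longer in $S$. So every guard in $Z_i\cup\bar Z_i$ loses its only predecessor or its only successor.

By the component rule the stakes hence contribute exactly $(\sigma+\mu(v))W$ to $c_v(S,E)$. All other nodes of $S$ have weight at most $W/\Lambda$. By Cor. 3.3 they contribute at most $1+2n2^nW/\Lambda<W$. Thus

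$$c_v(S,E)<(\sigma+\mu(v)+1)\,W\qquad\text{for admissible }v.\tag{6.2}$$

By (6.1) and (6.2) it suffices to show that the admissible headers are precisely those with minimal $\mu(v)$.

For every $v$, the set $E-v$ contains a hub. This hub has an edge to every coin and literal of $S-v$. So in a coin round, $\mu(v)=0$ for the coin, and $\mu(v)=1$ for every other node.

In the round of $x_i$, a stake other than $v$ is reachable in the peeled instance unless its only predecessor in $S$ is $v$ and it is not an entry. This gives the following values of $\mu(v)$.

| position | $v=x_i$ | $v=\bar x_i$ | $v\in Z_i\cup\bar Z_i$ | other $v$ |
|---|---|---|---|---|
| existential | **2** | **2** | 3 | 4 |
| universal, unmarked | **2** | 3 | 4 | 5 |
| universal, marked | 5 | **3** | 4 | 5 |

In each row the minimum is attained precisely at the admissible headers. ∎

**Lemma 6.4.** *Let $(S,E)$ be a position of round $j$ with assignment $\alpha$, and let $v$ be an admissible header.*

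1. *Let $v$ be a coin other than $t_{k+3}$. Then*
$$c_v(S,E)=W_j+\gamma+c(\pi_1)+c(\pi_2)$$
*for two positions $\pi_1,\pi_2$ of round $j+1$ with assignment $\alpha$. Here $\gamma=2\Lambda\,s(\alpha)$ if $v=t_{k+1}$, and $\gamma=0$ otherwise. If round $j+1$ belongs to a universal variable, then exactly one of $\pi_1,\pi_2$ is marked.*

2. *Let $v$ be a literal. Then*
$$c_v(S,E)=1+qW_j+c(\pi_1)+c(\pi_2)$$
*for two positions $\pi_1,\pi_2$ of round $j+1$ with assignment $\alpha\cup\{v\}$. Here $q=6$ in an existential round. In a universal round, $q=7$ if the position is unmarked, and $q=8$ if it is marked.*

3. *Let $v=t_{k+3}$. Then*
$$c_v(S,E)=W_L+\Lambda\,(7m-s(\alpha))+\delta,\qquad 0\le\delta\le n2^{n+1}.$$

*Proof.* We apply the component rule to the inner and the peeled instance. In (1) and (2), let $S'$ be the node set prescribed by (P1) for round $j+1$ and the stated assignment. It is strongly connected and contains the hubs. So it is reachable in both instances.

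(1) If $v\ne t_{k+1}$, then $S-v=S'$. If $v=t_{k+1}$, then $S-v$ contains in addition the $s(\alpha)$ patterns contained in $\alpha$. These have no successors in $S-v$, and they are reachable in both instances via $t_{k+3}$. This accounts for $\gamma$.

In the peeled instance the entry set of $S'$ is $E$, which contains no guards. In the inner instance it is $N(v)\cap S'$. This set consists of the hubs, together with $Z_i$ if $v=t_i$ for a universal variable $x_i$.

(2) The components of $S-v$ are $S'$ and the individual stakes of round $j$. The stakes contribute $(\sigma+\mu(v))W_j$. By the table above, $\sigma+\mu(v)$ is $4+2$, $5+2$, or $5+3$, respectively.

The only successor of a stake in $S'$ is the literal opposite to $v$. So in both instances the entry set of $S'$ consists of the hubs and some literals.

(3) The $7m-s(\alpha)$ patterns in $S$ have no predecessor in $S-v$. They are entries of the inner instance, and they are unreachable in the peeled instance. All remaining nodes have weight 1. By Cor. 3.3 these contribute at most $n2^n$ in each instance. ∎

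**Proposition 6.5.** *One can compute from $\Phi$ in polynomial time a number $K$ such that $\Phi$ is true if and only if $\mathrm{split}(G_\Phi)\le K$.*

*Proof.* By the component rule, $\mathrm{split}(G_\Phi)=1+c(\pi_0)$, where $\pi_0$ is the position of round 1 whose entries are the two hubs.

Expand $c(\pi_0)$ by Lem. 6.3 and Lem. 6.4. Any choice of admissible headers yields a complete binary tree with $2^{j-1}$ positions of round $j$. The only freedom is the choice of a literal at each position of an existential round. The value $\mathrm{split}(G_\Phi)$ is the least total, over all these trees, of the amounts in Lem. 6.4, plus 1 for the root. We divide this total into three parts.

*Stakes.* In a universal round exactly half of the positions are marked. So for every tree the stakes contribute $B:=\sum_{j=1}^L b_jW_j$, where

$$b_j:=\begin{cases}2^{j-1}&\text{for a coin round,}\\ 6\cdot2^{j-1}&\text{for an existential round,}\\ 15\cdot2^{j-2}&\text{for a universal round.}\end{cases}$$

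*Patterns.* The round of $t_{k+1}$ has $4^k$ positions. Such a position, with assignment $\alpha$, has four descendants in the last round. So it accounts for

$$2\Lambda\,s(\alpha)+4\Lambda\,(7m-s(\alpha))=\Lambda\bigl(26m+2(m-s(\alpha))\bigr).$$

Let $U$ be the sum of $m-s(\alpha)$ over these positions. Then the patterns contribute $\Lambda(26m\cdot4^k+2U)$.

*Nodes of weight 1.* Since $L\le n$, these contribute at most $1+2^L+2^{L-1}\cdot n2^{n+1}<\Lambda$.

Now put

$$K:=B+\Lambda\,(26m\cdot4^k+1).$$

This number can be computed in polynomial time. The total for a tree is less than $K$ if $U=0$, and greater than $K$ if $U\ge1$. It remains to show that there is a tree with $U=0$ if and only if $\Phi$ is true.

Call a position in the round of $t_i$, for $i\le k+1$, *good* if admissible headers can be chosen from it onwards such that all total assignments that occur satisfy $\psi$. We show by downward induction on $i$ that a position with assignment $\alpha$ is good if and only if $Q_ix_i\cdots Q_kx_k\,\psi$ is true under $\alpha$.

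For $i=k+1$ this is immediate. For $i\le k$, the position has two children in the round of $x_i$.

- If $Q_i=\exists$, then either literal can be chosen at each child. By the induction hypothesis the position is good if and only if the remaining formula is true under $\alpha\cup\{x_i\}$ or under $\alpha\cup\{\bar x_i\}$.
- If $Q_i=\forall$, then the unmarked child must choose $x_i$, and the marked child must choose $\bar x_i$. So the position is good if and only if the remaining formula is true under both extensions.

The case $i=1$ proves the proposition. ∎

## 7 The complexity results, and conclusion

We can now put the parts together.

**Theorem 7.1.** *NODE SPLITTING is PSPACE-complete under polynomial-time many-one reductions, even for control flow graphs of out-degree at most two.*

*Proof.* Membership is Cor. 3.5. The weights of $G_\Phi$ are powers of two with exponent at most $4n(L+1)$. So Cor. 5.2 applies to $G_\Phi$ in polynomial time, and hardness follows from Prop. 6.5 as explained in Sect. 4. ∎

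The same recursion shows that good approximations are out of reach as well. The proof is given in the appendix.

**Theorem 7.2.** *Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm computes, for every unweighted control flow graph $G$ with $n$ nodes and out-degree at most two, a number between $\mathrm{split}(G)$ and $2^{n^{1/4}}\cdot\mathrm{split}(G)$.*

We have determined the complexity of optimal node splitting. The header rule shows that choosing a header and copying what lies in front of it suffices to reach the optimum, provided that the header may be chosen separately in every copy. That freedom lets the problem express alternation. Consequently, unless $\mathrm{NP}=\mathrm{PSPACE}$, the statement $\mathrm{split}(G)\le K$ has no short, efficiently checkable certificates, in contrast to the elimination forests that certify cycle rank.

Our results concern the optimum over all unfoldings. They do not cover transformations that introduce auxiliary variables, or optimization within a restricted family of splitting sequences. Also, the graphs in our reductions have exponentially large optima. If $K$ is given in unary, then the problem is in NP, because an unfolding can be guessed and checked. We leave open whether that variant is NP-hard.

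## A Appendix: proof of Theorem 7.2

We reduce from VERTEX COVER [10]. Let $\Gamma$ be an undirected graph with vertices $1,\dots,M$ and at least one edge, where $M$ is sufficiently large. Let $\tau$ be the size of a smallest vertex cover, so that $1\le\tau<M$. Put $b:=M^{12}$.

The weighted control flow graph $G_\Gamma$ has:

- a root, and $bM$ hubs;
- a set $A_u$ of $b$ nodes for every vertex $u$;
- a set $Z_{uv}$ of $bM$ *heavy* nodes for every edge $\{u,v\}$ with $u<v$.

The root has an edge to every hub. Every hub is joined in both directions to all nodes of all sets $A_u$. Every node of $Z_{uv}$ has edges from all nodes of $A_u$, and to all nodes of $A_v$.

The number $n$ of nodes is at most $M^{15}$. Heavy nodes have weight $W:=2^n$, and the other nodes have weight 1.

**Lemma A.1.** $\;2^{\,b\tau-M-1}\,W\;\le\;\mathrm{split}(G_\Gamma)\;\le\;3n\cdot2^{\,b\tau}\,W.$

*Proof.* For the upper bound, let $D$ be the union of the sets $A_u$ over a smallest vertex cover. After $D$ is removed, no heavy node lies on a cycle. By the component rule and Cor. 3.3, the remaining graph has cost at most $nW+n2^n=2nW$ for any entries. The first inequality of Cor. 3.3 now gives the bound.

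For the lower bound, let $D$ be any set of fewer than $b\tau$ nodes other than the root. Call a vertex $u$ *alive* if $A_u\not\subseteq D$, and let $a(D)$ be the number of such vertices. By a *class* we mean the set of hubs outside $D$, or a set $A_u\setminus D$ for an alive vertex $u$.

Let $S(D)$ consist of all classes, together with the sets $Z_{uv}\setminus D$ for which both $u$ and $v$ are alive. As $|D|<bM$, some hub lies outside $D$ and some vertex is alive. So $S(D)$ is strongly connected.

Fewer than $\tau$ vertices are not alive, so some edge of $\Gamma$ has two alive endpoints. Since $|Z_{uv}|>|D|$, it follows that $S(D)$ contains a heavy node.

We show by downward induction on $|D|$ that, whenever $E\subseteq S(D)$ contains a class,

$$c(S(D),E)\;\ge\;2^{\,b\tau-1-|D|-a(D)}\,W.\tag{A.1}$$

If $|D|=b\tau-1$, then the exponent is at most 0, and the heavy node suffices.

Otherwise let $y\in S(D)$ be any header, and put $D':=D\cup\{y\}$. Then $S(D')$ is a component of $S(D)-y$. The successors of $y$ include a class with respect to $D'$: the hubs if $y$ lies in some $A_u$, and a set $A_v\setminus D'$ for an alive vertex $v$ if $y$ is a hub or is heavy. So by the component rule and the induction hypothesis, the inner instance costs at least the bound (A.1) for $D'$. We distinguish two cases.

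- *Case 1:* $y$ is the last node of some $A_u$ outside $D$. Then $a(D')=a(D)-1$, so the bounds (A.1) for $D$ and $D'$ are equal. The inner instance alone gives the claim.
- *Case 2:* $y$ is not such a node. Then $a(D')=a(D)$, and $E-y$ still contains a class. So the peeled instance also costs at least the bound for $D'$. The two bounds add up to the bound for $D$.

The header rule now yields (A.1). Taking $D=\varnothing$, with the hubs as entries, proves the lower bound. ∎

*Proof of Theorem 7.2.* Suppose that we want to decide whether $\tau\le\kappa$. By Lem. A.1, the lower bound on $\mathrm{split}(G_\Gamma)$ in the case $\tau\ge\kappa+1$ exceeds the upper bound in the case $\tau\le\kappa$ by the factor

$$\frac{2^{\,b-M-1}}{3n}\;\ge\;2^{M^{12}/2}.$$

Apply Cor. 5.2 with $\lambda=n$. It preserves this factor, and it produces in polynomial time an unweighted graph of out-degree at most two with $n''\le4n^3\le4M^{45}$ nodes. For large $M$ we have

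$$(n'')^{1/4}\le\sqrt2\,M^{45/4}<M^{12}/2.$$

Hence an approximation within the factor $2^{(n'')^{1/4}}$ would decide whether $\tau\le\kappa$. ∎
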